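\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\oplus}
\newcommand{\m}{\ominus}
\newcommand{\seq}{\subseteq}
\newcommand{\vphi}{\varphi}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Extending partial isometries by permuting coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Conant's theorem that finite metric spaces over a semi-archimedean distance monoid have the Hrushovski extension property. A finite space is embedded in a finite cube with the supremum metric so that each of its partial isometries is induced by a permutation of the coordinates. The coordinates come from one counting lemma about finite ordered sets. The argument never uses the semi-archimedean hypothesis, and so also recovers the known extension to arbitrary distance monoids. Finally, we use the same lemma to reprove Conant's theorem on metric spaces without triangles of small odd perimeter.
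\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hrushovski \cite{Hr} proved in 1992 that the partial automorphisms of a finite graph can all be made total by passing to a suitable larger finite graph. The same was later shown for $K_n$-free graphs by Herwig \cite{He95,He98}, and for metric spaces by Solecki \cite{So} (see also Vershik \cite{Ve}). Through the work of Kechris and Rosendal \cite{KR}, theorems of this kind lead to ample generics for automorphism groups of homogeneous structures.

In \cite{Co}, Conant carried Solecki's theorem over to spaces whose distances lie in certain ordered monoids. The purpose of this paper is to give a simpler proof of his result. We first recall the setting.

\begin{definition}$~$
\begin{enumerate}[(1)]
\item A \textbf{distance monoid} $\cR=(R,\p,\leq,0)$ is a commutative monoid with a linear order, in which the identity $0$ is the least element and $\p$ is nondecreasing in each argument.
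\item An \textbf{$\cR$-metric} on a set $A$ is a symmetric map $d\colon A\times A\to R$ which vanishes exactly on the diagonal and satisfies $d(a,c)\leq d(a,b)\p d(b,c)$. We write $\cK_\cR$ for the class of finite $\cR$-metric spaces.
\item A \textbf{partial isometry} of $A$ is a distance-preserving bijection between two subsets of $A$. A class $\cK$ of finite spaces has the \textbf{Hrushovski property} if each $A\in\cK$ is a subspace of some $B\in\cK$ such that all partial isometries of $A$ extend to isometries of $B$ onto itself.
\item We call $\cR$ \textbf{archimedean} if each nonzero element has multiples at least as large as any given element. We call it \textbf{semi-archimedean} if $r\p s=s$ whenever all multiples of $r$ lie strictly below $s$.
\end{enumerate}
\end{definition}

\begin{example}
The monoid $(\R^{\geq0},+)$ of ordinary metric spaces is archimedean. The monoid $(\R^{\geq0},\max)$ of ultrametric spaces is only semi-archimedean. The lexicographically ordered monoid $(\N^2,+)$ is neither.
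\end{example}

The main theorem of \cite{Co} is the following.

\begin{theorem}[Conant]\label{thm:SA}
The class $\cK_\cR$ has the Hrushovski property for every semi-archimedean distance monoid $\cR$.
\end{theorem}

Conant treats archimedean monoids by Solecki's method, which rests on the Herwig--Lascar theorem \cite{HL}. He then inducts on the number of archimedean classes, using a result of Pawliuk and Soki\'c \cite{PS} on compositions of classes. He asked whether the hypothesis on $\cR$ can be dropped. A positive answer was announced by Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite{HKN21} and proved in Kone\v{c}n\'y's thesis \cite{Ko}, by means of a strengthening of the Herwig--Lascar theorem \cite{HKN22}.

The simplest earlier proof that we know, even for real distances, is the elementary one in \cite{HKN19}. It first extends the partial isometries inside an edge-labelled graph. It then builds a tower of graphs, removing non-metric cycles one length at a time, and finally takes the shortest-path metric. The tower stops because the reals are archimedean, so reaching Theorem \ref{thm:SA} this way still requires a further argument such as Conant's induction. Vershik \cite{Ve} also announced a constructive proof for real distances, which is reported in \cite{HKN19} to be unpublished. We have not seen it.

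Our proof has no intermediate graphs, no removal of cycles and no analysis of archimedean classes. It quotes no earlier extension theorem. In Section \ref{sec:main} we prove the following statement, which contains Theorem \ref{thm:SA}.

\begin{theorem}\label{thm:cube}
Let $\cR$ be any distance monoid and let $A\in\cK_\cR$. There are finite sets $D\seq R$ and $\Omega$, and an $\cR$-metric on $D^\Omega$ invariant under permutations of the coordinates, such that $A$ embeds isometrically in $D^\Omega$ and every partial isometry of the embedded copy extends to a permutation of the coordinates. In particular, $\cK_\cR$ has the Hrushovski property.
\end{theorem}

The idea is to use all $1$-Lipschitz functions $A\to D$ as coordinates, each repeated a suitable number of times. A partial isometry is induced by a permutation of the coordinates as soon as its domain and its range see the same list of restricted functions, counted with multiplicity. To arrange this, we regard Lipschitz functions as down-sets in a preorder on $A\times D$, and choose the multiplicities greedily from the top down.

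Several ingredients are borrowed. Adding points until the numbers of realizations of types agree goes back to Hrushovski \cite{Hr} and Herwig \cite{He95,He98}, and is developed further in \cite{HL}. Letting the permutations of an auxiliary set supply the automorphisms is the idea of the short proof of Hrushovski's theorem in \cite{HL}. Our embedding is a variant of Fr\'echet's embedding in $\ell_\infty$. The preorder on $A\times D$ is a version of the order on formal balls \cite{EH}, and Ma\v{s}ulovi\'c \cite{Ma} used a similar order to deduce the Ramsey property for metric spaces from that for posets. The weight that we put on down-sets is a numerical form of the multiset ordering \cite{DM}. What we believe to be new is Lemma \ref{lem:count}, together with the observation that one application of it suffices.

In Section \ref{sec:odd} we apply this lemma to the other class of spaces for which \cite{Co} established the Hrushovski property. For odd $n\geq3$, put $n_*=\frac{n+1}{2}$. Let $\cK^c_n$ consist of the finite metric spaces with distances in $\{0,1,\ldots,n_*\}$ in which no triangle has odd perimeter at most $n$.

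\begin{theorem}[Conant]\label{thm:odd}
For each odd $n\geq 3$, the class $\cK^c_n$ has the Hrushovski property.
\end{theorem}

Conant deduces from Theorems \ref{thm:SA} and \ref{thm:odd}, using \cite{KR}, that the isometry groups of the associated countable homogeneous spaces have ample generics. We have nothing to add to those deductions. We also do not reprove the conditional result on general omitted families, in \cite[Section 3]{Co}, through which he obtains Theorem \ref{thm:odd}.

\section{Proof of Theorem \ref{thm:cube}}\label{sec:main}

We begin with the counting lemma, in which no metric appears.

\begin{definition}
Let $(Q,\preceq)$ be a finite preorder.
\begin{enumerate}[(1)]
\item For $X\seq Q$, put $\down X=\{p\in Q:p\preceq q\text{ for some }q\in X\}$. We call $X$ a \textbf{down-set} if $X=\down X$.
\item A \textbf{height function} is a map $h\colon Q\to\N$ such that $p\preceq q$ implies $h(p)\leq h(q)$, with equality only if also $q\preceq p$.
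\item A \textbf{partial automorphism} of $(Q,\preceq,h)$ is a bijection $\psi$ between subsets of $Q$ which preserves $h$ and satisfies $p\preceq q\Leftrightarrow\psi(p)\preceq\psi(q)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:count}
Let $(Q,\preceq)$ be a finite preorder with a height function $h$. There is a finite list $(I_\omega)_{\omega\in\Omega}$ of down-sets, in which every down-set occurs, with the following property. For each partial automorphism $\psi$ of $(Q,\preceq,h)$ there is a permutation $\sigma$ of $\Omega$ such that
\[
q\in I_\omega\iff\psi(q)\in I_{\sigma(\omega)}\qquad\text{for all $q\in\dom(\psi)$ and $\omega\in\Omega$.}
\]
\end{lemma}

\begin{proof}
Identifying $p$ and $q$ whenever $p\preceq q\preceq p$, we may assume that $Q$ is a partial order and $h$ is strictly increasing. Put $m=|Q|$, and define the \emph{weight} of $X\seq Q$ by
\[
w(X)=\sum_{q\text{ maximal in }X}m^{h(q)}.
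\]
Then $w(X)=w(\down X)$, and partial automorphisms preserve weight.

We claim that $w(I)<w(J)$ for down-sets $I\subsetneq J$. One can pass from $J$ to $I$ by repeatedly deleting a maximal element, so it is enough to consider one such deletion. Deleting $q$ removes the term $m^{h(q)}$ from the sum. The elements that become maximal lie strictly below $q$, so fewer than $m$ terms are added, each at most $m^{h(q)-1}$. Hence the weight drops, as claimed.

Given a list of down-sets, let $N(X)$ be the number of entries containing $X$. Start with the empty list, and run through the weights $k$ of down-sets in decreasing order. At stage $k$, let $L$ be the length of the list so far. For each down-set $J$ of weight $k$, append copies of $J$ until $N(J)=L+1$. By the claim, $J$ contains no other down-set of weight at least $k$. So these copies do not affect the count for any other down-set treated at this stage or earlier. In the final list $(I_\omega)_{\omega\in\Omega}$, therefore, every down-set occurs, and $N(J)$ depends only on $w(J)$. Since $N(X)=N(\down X)$, it follows that $N(X)$ depends only on $w(X)$ for all $X\seq Q$.

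Now let $\psi$ be a partial automorphism with domain $P$. Then $N(Y)=N(\psi(Y))$ for all $Y\seq P$. By inclusion--exclusion, for each $X\seq P$,
\[
|\{\omega:I_\omega\cap P=X\}|=\sum_{X\seq Y\seq P}(-1)^{|Y\setminus X|}N(Y)=|\{\omega:I_\omega\cap\psi(P)=\psi(X)\}|.
\]
As $X$ varies, the sets on the left partition $\Omega$, and so do the sets on the right. Let $\sigma$ map each set on the left bijectively onto the corresponding set on the right.
\end{proof}

Next we need a finite set of values for the coordinates, closed under a form of subtraction. For integer distances one can skip the next lemma and take $r\m t=\max\{r-t,0\}$ and $D=\{0,1,\ldots,\operatorname{diam}A\}$.

\begin{lemma}\label{lem:values}
Let $\cR$ be a distance monoid generated by a finite set $S$.
\begin{enumerate}[$(a)$]
\item $R$ is well-ordered. Hence we may define $r\m t$ to be the least $u\in R$ with $r\leq u\p t$.
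\item $r\m t$ is nondecreasing in $r$ and nonincreasing in $t$. Moreover, $r\m0=r$, $r\m r=0$, and $(r\m t)\m t'=r\m(t\p t')$.
\item The set $D=\{s\m t:s\in S,\ t\in R\}$ is finite, contains $S$, and is closed under $r\mapsto r\m t$ for each $t\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ is Dickson's lemma. Given an infinite sequence in $R$, write each term as a sum of generators, and pass to a subsequence along which the multiplicity of each generator is nondecreasing. This subsequence is nondecreasing in $R$, so the original sequence was not strictly decreasing. The set of $u$ with $r\leq u\p t$ contains $r$, and so has a least element.

Part $(b)$ follows from the equivalence
\begin{equation}\label{eq:adj}
r\m t\leq u\iff r\leq u\p t.
\end{equation}
For example, each side of the last identity is at most $u$ exactly when $r\leq u\p t\p t'$.

In part $(c)$, only finiteness is not immediate from $(b)$. If $D$ were infinite then, since $R$ is well-ordered, there would be $s\in S$ and an infinite sequence $s\m t_0<s\m t_1<\cdots$. This forces $t_0>t_1>\cdots$, contradicting $(a)$.
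\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
We may assume that $A=(A,d)$ is nonempty. Let $S$ be the set of its distances, including $0$. Replace $\cR$ by the submonoid generated by $S$, and take $\m$ and $D$ from Lemma \ref{lem:values}. On $Q=A\times D$ define
\[
(a,r)\preceq(b,s)\iff r\leq s\m d(a,b).
\]
This relation is reflexive. It is transitive because $(a,r)\preceq(b,s)\preceq(c,t)$ gives
\[
r\leq(t\m d(b,c))\m d(a,b)=t\m(d(a,b)\p d(b,c))\leq t\m d(a,c).
\]
If $(a,r)\preceq(b,s)$ then $r\leq s$. If moreover $r=s$, then $(b,s)\preceq(a,r)$ because $d$ is symmetric. Thus the position of $r$ in $D$ defines a height function $h(a,r)$. Let $(I_\omega)_{\omega\in\Omega}$ be the list given by Lemma \ref{lem:count}.

For $x,y\in D^\Omega$, let $d_\infty(x,y)$ be the least $t\in R$ such that
\[
x(\omega)\leq y(\omega)\p t\quad\text{and}\quad y(\omega)\leq x(\omega)\p t\qquad\text{for all $\omega\in\Omega$.}
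\]
It exists since $t=\max D$ qualifies and $R$ is well-ordered. It is immediate that $d_\infty$ is an $\cR$-metric and is invariant under permutations of $\Omega$. For $a\in A$, define $e_a\in D^\Omega$ by
\[
e_a(\omega)=\max\bigl(\{0\}\cup\{r:(a,r)\in I_\omega\}\bigr).
\]

We check that $a\mapsto e_a$ is isometric. Fix $a,b\in A$ and put $t=d(a,b)$. If $(a,r)\in I_\omega$ then $(b,r\m t)\in I_\omega$, as $I_\omega$ is a down-set. Hence $r\m t\leq e_b(\omega)$, that is, $r\leq e_b(\omega)\p t$ by \eqref{eq:adj}. So $e_a(\omega)\leq e_b(\omega)\p t$ for every $\omega$, and by symmetry $d_\infty(e_a,e_b)\leq t$. For the reverse inequality, choose $\omega$ with $I_\omega=\down\{(a,t)\}$. Then $e_a(\omega)=t$ and $e_b(\omega)=t\m t=0$, so $d_\infty(e_a,e_b)\geq t$.

Finally, let $\vphi$ be a partial isometry of $A$. Then $(a,r)\mapsto(\vphi(a),r)$ is a partial automorphism of $(Q,\preceq,h)$ with domain $\dom(\vphi)\times D$. The permutation $\sigma$ given by Lemma \ref{lem:count} satisfies $e_{\vphi(a)}(\sigma(\omega))=e_a(\omega)$ for all $a\in\dom(\vphi)$ and $\omega\in\Omega$. Thus the isometry $x\mapsto x\circ\sigma^{-1}$ of $D^\Omega$ sends $e_a$ to $e_{\vphi(a)}$ for every $a\in\dom(\vphi)$.
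\end{proof}

\begin{remark}
For real distances, the same two inequalities show that $a\mapsto e_a$ is isometric for the usual supremum norm. So every finite metric space embeds in a finite-dimensional $\ell_\infty$-space in such a way that all its partial isometries extend to permutation matrices.
\end{remark}

\section{Metric Spaces with Omitted Odd Triangles}\label{sec:odd}

In this section we apply Lemma \ref{lem:count} to a preorder which also keeps track of parity. Fix an odd $n\geq3$ and a space $A=(A,d)$ in $\cK^c_n$.

\begin{definition}
An integer $\ell$ is \textbf{admissible} for $(a,b)\in A\times A$ if $\ell\geq d(a,b)$, and $\ell+d(a,b)$ is either even or greater than $n$.
\end{definition}

This condition is symmetric in $a$ and $b$, and the least admissible integer is $d(a,b)$.

\begin{lemma}\label{lem:adm}
If $k$ is admissible for $(a,b)$ and $\ell$ is admissible for $(b,c)$, then $k+\ell$ is admissible for $(a,c)$.
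\end{lemma}

\begin{proof}
Certainly $k+\ell\geq d(a,c)$. Suppose that $p=k+\ell+d(a,c)$ is at most $n$. By the triangle inequality, each of
\[
k+d(a,b),\qquad \ell+d(b,c),\qquad d(a,b)+d(b,c)+d(a,c)
\]
is at most $p$. So the first two are even by admissibility. The third is even because $A\in\cK^c_n$ (if two of the points coincide, it is twice a distance). The sum of the three numbers has the parity of $p$, so $p$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
On $Q=A\times\{0,\ldots,n\}$, put $(a,i)\preceq(b,j)$ if $j-i$ is admissible for $(a,b)$. By Lemma \ref{lem:adm} this is a partial order, and $h(a,i)=i$ is a height function. Take $(I_\omega)_{\omega\in\Omega}$ from Lemma \ref{lem:count}. For $a\in A$, define a sequence $e_a$ of subsets of $\Omega$ by
\[
e_a(i)=\{\omega:(a,i)\notin I_\omega\}\qquad(0\leq i\leq n).
\]
Since every down-set occurs in the list, $e_a(i)\seq e_b(j)$ if and only if $(a,i)\preceq(b,j)$. The group $\Sym(\Omega)$ acts termwise on such sequences. Let $B$ be the finite set of all $\sigma e_a$, where $\sigma\in\Sym(\Omega)$ and $a\in A$.

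For $x,y\in B$ and $0\leq\ell\leq n$, write $x\sim_\ell y$ if
\[
x(i)\seq y(i+\ell)\quad\text{and}\quad y(i)\seq x(i+\ell)\qquad\text{for all $0\leq i\leq n-\ell$.}
\]
These relations are symmetric and $\Sym(\Omega)$-invariant, and they satisfy:
\begin{enumerate}[$(i)$]
\item $x\sim_0y$ if and only if $x=y$;
\item if $x\sim_ky\sim_\ell z$ and $k+\ell\leq n$, then $x\sim_{k+\ell}z$;
\item $e_a\sim_\ell e_b$ if and only if $\ell$ is admissible for $(a,b)$.
\end{enumerate}
Put $d_B(x,y)=\min(\{n_*\}\cup\{\ell:x\sim_\ell y\})$. This is a $\Sym(\Omega)$-invariant metric by $(i)$ and $(ii)$, and $a\mapsto e_a$ is an isometric embedding by $(iii)$.

Suppose that some triangle in $B$ has odd perimeter $p\leq n$, and let $x=\sigma e_a$ be one of its vertices. Each side is at most $p/2<n_*$, so $(ii)$ gives $x\sim_px$. Hence $e_a\sim_pe_a$. By $(iii)$, $p$ is admissible for $(a,a)$, which is false. Therefore $B\in\cK^c_n$.

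Lastly, a partial isometry $\vphi$ of $A$ gives the partial automorphism $(a,i)\mapsto(\vphi(a),i)$ of $(Q,\preceq,h)$. Lemma \ref{lem:count} provides $\sigma\in\Sym(\Omega)$ with $\sigma e_a=e_{\vphi(a)}$ for all $a\in\dom(\vphi)$, and $\sigma$ acts on $B$ as an isometry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Co} G. Conant, \emph{Extending partial isometries of generalized metric spaces}, Fund. Math. \textbf{244} (2019), 1--16; arXiv:1509.04950.

\bibitem{DM} N. Dershowitz and Z. Manna, \emph{Proving termination with multiset orderings}, Comm. ACM \textbf{22} (1979), 465--476.

\bibitem{EH} A. Edalat and R. Heckmann, \emph{A computational model for metric spaces}, Theoret. Comput. Sci. \textbf{193} (1998), 53--73.

\bibitem{He95} B. Herwig, \emph{Extending partial isomorphisms on finite structures}, Combinatorica \textbf{15} (1995), 365--371.

\bibitem{He98} B. Herwig, \emph{Extending partial isomorphisms for the small index property of many $\omega$-categorical structures}, Israel J. Math. \textbf{107} (1998), 93--123.

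\bibitem{HL} B. Herwig and D. Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1985--2021.

\bibitem{Hr} E. Hrushovski, \emph{Extending partial isomorphisms of graphs}, Combinatorica \textbf{12} (1992), 411--416.

\bibitem{HKN19} J. Hubi\v{c}ka, M. Kone\v{c}n\'y, and J. Ne\v{s}et\v{r}il, \emph{A combinatorial proof of the extension property for partial isometries}, Comment. Math. Univ. Carolin. \textbf{60} (2019), 39--47; arXiv:1807.10976.

\bibitem{HKN21} J. Hubi\v{c}ka, M. Kone\v{c}n\'y, and J. Ne\v{s}et\v{r}il, \emph{Conant's generalised metric spaces are Ramsey}, Contrib. Discrete Math. \textbf{16} (2021); arXiv:1710.04690.

\bibitem{HKN22} J. Hubi\v{c}ka, M. Kone\v{c}n\'y, and J. Ne\v{s}et\v{r}il, \emph{All those EPPA classes (strengthenings of the Herwig--Lascar theorem)}, Trans. Amer. Math. Soc. \textbf{375} (2022), 7601--7667; arXiv:1902.03855.

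\bibitem{KR} A. S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. \textbf{94} (2007), 302--350.

\bibitem{Ko} M. Kone\v{c}n\'y, \emph{Semigroup-valued metric spaces}, Master's thesis, Charles University; arXiv:1810.08963.

\bibitem{Ma} D. Ma\v{s}ulovi\'c, \emph{Pre-adjunctions and the Ramsey property}, European J. Combin. \textbf{70} (2018), 268--283.

\bibitem{PS} M. Pawliuk and M. Soki\'c, \emph{Amenability and unique ergodicity of automorphism groups of countable homogeneous directed graphs}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 1351--1401.

\bibitem{So} S. Solecki, \emph{Extending partial isometries}, Israel J. Math. \textbf{150} (2005), 315--331.

\bibitem{Ve} A. M. Vershik, \emph{Globalization of the partial isometries of metric spaces and local approximation of the group of isometries of Urysohn space}, Topology Appl. \textbf{155} (2008), 1618--1626; arXiv:0803.4300.

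\end{thebibliography}

\end{document}
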